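\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\le\leqslant
\let\ge\geqslant
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\ii}{\mathrm i}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bl}{{\mathbf l}}
\newcommand{\sN}{\mathsf N}
\newcommand{\sE}{\mathsf E}
\newcommand{\Log}{\operatorname{Log}}
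\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cont}{\operatorname{cont}}

\begin{document}

\title[Expansions of qKZ Solutions at Roots of Unity]
{Asymptotic Expansions of Trigonometric qKZ Solutions at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the complete asymptotic expansion of the hypergeometric solutions
of the trigonometric qKZ equations for $U_q(\mathfrak{sl}_2)$ Verma
modules when the step tends radially to a primitive $m$-th root of unity
and the remaining parameters tend to $1$. The degree, the complex highest
weights, and the complex KZ parameters are arbitrary, and the variables
range over an open dense subset of $(\C^\times)^n$. The leading term is a
KZ solution in the variables $z^m$, related to multidimensional radial
integrals by an explicit triangular matrix. Once an explicit exponential
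is removed, each further term is a rational matrix times the leading one.

It follows that the qKZ connection is, to all orders, rationally gauge
equivalent to KZ parallel transport. These results extend theorems of
Varchenko, who obtained the connection to first order, and the limits of
the solutions in degree one for unit weights and a real range of
parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

We consider the hypergeometric solutions of the trigonometric qKZ
equations with values in the degree-$\ell$ subspace of a tensor product
of $U_q(\mathfrak{sl}_2)$ Verma modules with highest weights
$\Lambda_1,\ldots,\Lambda_n$. Our subject is their behavior along the path
\[
 p=\zeta r,\qquad q=r^{-1/(2\kappa)},\qquad
 \varkappa=r^{-2\mu/\kappa},\qquad r=e^{-h/m},\quad h\to0^+ .
\]
Here $p$ is the step, $\varkappa$ is the twist, and $\zeta$ is a primitive
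$m$th root of unity.

The equations are due to Frenkel and Reshetikhin \cite{FR92}. The
solutions are the $\ell$-dimensional integrals of Tarasov and Varchenko
\cite{TV97}; we denote their matrix by $\Psi$. For the corresponding
solutions of the differential KZ equations see \cite{SV91,MaV02}. The
passage from rational qKZ integrals to KZ integrals was carried out in
\cite{TVInv97}, and equations whose step equals a root of unity are
treated in \cite{TV26}.

The closest earlier work is \cite{V26}. There Varchenko shows that the
first-order term of the $m$-step qKZ transport is a KZ Hamiltonian in the
variables $z^m=(z_1^m,\ldots,z_n^m)$. He also computes $\lim\Psi$
\cite[Theorem~5.1]{V26} under the assumptions
\[
 \ell=1,\qquad \Lambda_1=\cdots=\Lambda_n=1,\qquad
 \kappa<-n,\qquad 0<\mu<\tfrac18,
\]
for $z$ close to an angular chamber of the torus $|z_a|=1$.

We remove these assumptions and describe all terms of the expansion. Put
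\[
 \mc O_m=\bigl\{z\in\C^n:\ z_a^m\notin[0,\infty)\text{ for all }a,\quad
 (z_a/z_b)^m\notin[1,\infty)\text{ for }a<b\bigr\}.
\]
This set is open and dense. Theorem~\ref{thm:main} states that, locally
uniformly on $\mc O_m$,
\[
 \Psi(z)\sim\bigl(\id+hG_1(z)+h^2G_2(z)+\cdots\bigr)\,B(z^m)\,e^{hD}.
\]
The columns of $B$ solve the trigonometric KZ equations with parameter
$m\kappa$, and $D$ is an explicit constant diagonal matrix. The matrices
$G_k$ are \emph{rational} functions of $z$, $\kappa$, $\mu$, and the
weights, with coefficients in $\Q(\zeta)$. Their poles in
$z\in(\C^\times)^n$ lie on the hypersurfaces $z_a^m=z_b^m$. After each
column of $\Psi$ is divided by an explicit product of gamma functions,
independent of $h$, the expansion exists for all complex parameters
without exception.

The theorem identifies $B$ in two ways. Its columns are asymptotic
solutions in the zone $|z_1|\ll\cdots\ll|z_n|$, with explicit gamma
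products as leading coefficients. In each angular chamber $B$ is also the
product of a matrix of $\ell$-dimensional radial integrals and an explicit
triangular matrix. For $\ell=1$ and unit weights this is the formula of
\cite{V26}.

The other results of \cite{V26} over $\C$ are strengthened as well. The
series $G=\sum h^kG_k$ transforms KZ parallel transport into the one-step
qKZ operators, to all orders in $h$. The inward paths of \cite{V26} lie in
$\mc O_m$, so the continuation theorem along the weak Bruhat order holds
in every degree, and the limit is uniform along these paths. The power-map
identity acquires a version valid to all orders.

The proof does not use the residue strings of \cite{V26}. It has two
parts. First, we compute the integrals in the asymptotic zone, as in
\cite{TV97}, and spread the expansion from there by means of the
difference equations. The model for this part is Sauloy's confluence
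theorem for Fuchsian $q$-difference systems \cite{Sau00}; we need all
orders and must allow resonances, so we give a direct argument. Second,
when the exponents are large, we expand the integrand on the torus and
reduce each coefficient in twisted de Rham cohomology using \cite{ESV92}.
The first part makes the coefficients holomorphic in the parameters, so
the identities found in the second part hold everywhere.

For the series ${}_{n+1}\phi_n$ in one variable, Garoufalidis and Wheeler
\cite[Section~1.4]{GW25} write the expansions at roots of unity as
differential operators applied to classical hypergeometric series, and
they regard the coefficients as de Rham classes. Our rationality statement
is of the same kind. Quotients of fundamental matrices with steps $p$ and
$p^{m^2}$ are considered by Koroteev and Smirnov \cite{KS24} for quiver
varieties. We do not address the arithmetic gluing studied in \cite{GW25},
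the convergence of the series in $h$, or nonradial approach to $\zeta$.

Section~\ref{sec:conn} introduces the parameters and the two connections.
The qKZ and KZ integrals are defined in Sections~\ref{sec:qkz}
and~\ref{sec:kz}. Section~\ref{sec:main} contains the main theorem and its
proof, and Section~\ref{sec:cor} derives the compatibility properties.

\section{The qKZ and KZ connections}\label{sec:conn}

\subsection{Parameters}

Fix integers $n\ge2$, $\ell\ge1$, $m\ge1$ and a primitive $m$th root of
unity $\zeta$. In place of $\kappa,\Lambda_a,\mu$ we use
\begin{equation}\label{eq:param}
 \gamma=\frac1{m\kappa},\qquad \beta_a=-\Lambda_a\gamma,\qquad
 \nu=-2\mu\gamma .
\end{equation}
Write $\varpi=(\gamma,\beta_1,\ldots,\beta_n,\nu)\in\mc P=\C^{n+2}$. Let
$\mc P_+$ be the region $\re\gamma>0$, $\re\beta_a>0$, in which $\nu$ is
unrestricted. Put $P^A=e^{-hA}$ and
\[
 p=\zeta P^{1/m},\qquad q=P^{-\gamma/2},\qquad \tau=q^{-2}=P^\gamma,\qquad
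 \xi_a=q^{\Lambda_a}=P^{\beta_a/2},\qquad \varkappa=P^\nu .
\]
Thus $p^m=P$. The connections and integrals below depend only on $\varpi$
and $h$, and they make sense at $\gamma=0$ too. Complex powers are
principal unless another branch is specified. We set
\[
 \mc U_m=\{z\in(\C^\times)^n:z_a^m\ne z_b^m\text{ for }a\ne b\}.
\]

Let $\mc Z$ be the set of $\bk\in\Z_{\ge0}^n$ with $\sum k_a=\ell$. The
degree-$\ell$ subspace $V$ of the tensor product of Verma modules, quantum
or classical, has the basis
$f^\bk=f^{k_1}v_1\otimes\cdots\otimes f^{k_n}v_n$, $\bk\in\mc Z$. Write
$\bk\succeq\bl$ if $k_1+\cdots+k_a\ge l_1+\cdots+l_a$ for all $a$. A matrix
$(M_{\bk\bl})$ is called \emph{triangular} if $M_{\bk\bl}=0$ unless
$\bk\succeq\bl$.

\subsection{The difference connection}

Our conventions are those of \cite[Section~1]{V26}. Let $f_a$ be the
operator that raises $k_a$ by one, let $\mathsf k_af^\bk=k_af^\bk$, and let
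$\mathsf q_a=\xi_a\tau^{\mathsf k_a}$. The operator $R=R^{(a,b)}(y)$ acts
in the factors $a$ and $b$, preserves the degree, fixes $v_a\otimes v_b$,
and satisfies
\begin{equation}\label{eq:R}
 R\,(f_a+\mathsf q_af_b)=(f_a\mathsf q_b+f_b)R,\qquad
 R\,(f_a\mathsf q_b+yf_b)=(f_a+y\,\mathsf q_af_b)R .
\end{equation}
For $h=0$ and $y\ne1$, the two operators multiplying $R$ on the left-hand
sides span the same space as $f_a,f_b$. This remains true at $y=\infty$
after division of the second relation by $y$. Induction on the degree
gives the following property.
\begin{equation}\label{eq:Rhol}
 \begin{gathered}
 R\text{ is holomorphic in $(y,\varpi,h)$ near }
 (\mathbb P^1\setminus\{1\})\times\mc P\times\{0\},\\
 \text{and $R=\id$ for $h=0$.}
 \end{gathered}
\end{equation}
The qKZ equations are $\Psi(\ldots,pz_a,\ldots)=K_a(z)\Psi(z)$, where
\[
 K_a=R^{(a,a-1)}\Bigl(\frac{pz_a}{z_{a-1}}\Bigr)\cdots
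 R^{(a,1)}\Bigl(\frac{pz_a}{z_1}\Bigr)\,\varkappa^{\mathsf k_a}\,
 R^{(a,n)}\Bigl(\frac{z_a}{z_n}\Bigr)\cdots
 R^{(a,a+1)}\Bigl(\frac{z_a}{z_{a+1}}\Bigr).
\]

\subsection{The differential connection}

Let $\mathbf e_a,\mathbf f_a,\mathbf h_a$ be the standard generators of
$\mathfrak{sl}_2$ acting in the $a$th factor. The trigonometric KZ
equations with parameter $m\kappa=1/\gamma$ are
\begin{equation}\label{eq:KZ}
 Z_a\frac{\partial B}{\partial Z_a}=\gamma H_a(Z)B,\qquad a=1,\ldots,n,
\end{equation}
\[
 H_a=\mu(\mathbf h_a-\Lambda_a)+\sum_{b\ne a}
 \frac{Z_a\mathbf e_a\mathbf f_b+Z_b\mathbf f_a\mathbf e_b
 +\frac14(Z_a+Z_b)(\mathbf h_a\mathbf h_b-\Lambda_a\Lambda_b)}{Z_a-Z_b}.
\]
The entries of $\gamma H_a$ are polynomial in $\varpi$. By
\cite[Theorem~2.1]{V26},
\begin{equation}\label{eq:first}
 K_a=\id-h\gamma H_a+O(h^2)\qquad\text{for }m=1 .
\end{equation}

\section{The qKZ integrals in arbitrary degree}\label{sec:qkz}

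\subsection{Phase function, weight functions, and adjusting factors}

Let $h>0$, $(y)_\infty=\prod_{s\ge0}(1-p^sy)$, and
$\theta(y)=(y)_\infty(p/y)_\infty(p)_\infty$. A \emph{word} is a sequence
$\ba=(a_1,\ldots,a_\ell)$ of letters $1,\ldots,n$. Its content
$\cont\ba\in\mc Z$ lists the multiplicities of the letters. For
$\bl\in\mc Z$ put
\begin{align*}
 \nu_{\bl,a}&=\nu+\sum_{c<a}\Bigl(l_c\gamma+\frac{\beta_c}2\Bigr)
                 -\sum_{c>a}\Bigl(l_c\gamma+\frac{\beta_c}2\Bigr),
 \qquad \varkappa_{\bl,a}=P^{\nu_{\bl,a}},\\
 \lambda_{\bl,a}&=l_a\nu_{\bl,a}
 +\frac{\beta_a}2\Bigl(\sum_{c<a}l_c-\sum_{c>a}l_c\Bigr).
\end{align*}
Note that $\sum_a\lambda_{\bl,a}=\ell\nu$. For $t=(t_1,\ldots,t_\ell)$ and
a word $\ba$ of content $\bl$, define
\begin{align*}
 \Phi&=\prod_{i,c}\frac{(\xi_c^{-1}t_i/z_c)_\infty}{(\xi_ct_i/z_c)_\infty}
 \prod_{i\ne j}\frac{(t_i/t_j)_\infty}{(\tau t_i/t_j)_\infty},\\
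 w&=\sum_{\bb}f^{\cont\bb}\prod_i\Bigl(\frac{t_i}{t_i-\xi_{b_i}z_{b_i}}
 \prod_{c<b_i}\frac{\xi_ct_i-z_c}{t_i-\xi_cz_c}\Bigr)
 \prod_{b_i<b_j}\frac{t_i-\tau t_j}{t_i-t_j},\\
 W_\ba&=\prod_i\Bigl(
 \frac{\theta(\varkappa_{\bl,a_i}^{-1}t_i/z_{a_i})}
      {\theta(\xi_{a_i}^{-1}t_i/z_{a_i})}
 \prod_{c<a_i}\frac{\theta(\xi_ct_i/z_c)}{\theta(\xi_c^{-1}t_i/z_c)}\Bigr)
 \prod_{a_i<a_j}\frac{\theta(\tau^{-1}t_i/t_j)}{\theta(t_i/t_j)},\\
 W_\bl&=\sum_{\cont\ba=\bl}W_\ba,\qquad
 Y_\bl=\prod_a\frac{\theta(P^{-\lambda_{\bl,a}}z_a)}{\theta(z_a)} .
\end{align*}
The functions $\Phi$, $w$, $W_\bl$ are symmetric in $t$.

\subsection{Torus integrals}

Let $\T$ be the unit circle and $d^\times t=\prod_idt_i/(2\pi\ii t_i)$. For
$\varpi\in\mc P_+$ and $z\in\T^n$ set
\begin{equation}\label{eq:Psi}
 \boxed{\quad F_\bl(z)=\frac1{\ell!}\int_{\T^\ell}\Phi\,W_\bl\,w\,d^\times t,
 \qquad \Psi_\bl=Y_\bl F_\bl .\quad}
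\end{equation}
We write $F$ and $\Psi$ for the matrices with these columns. Two results
of \cite[Section~5]{TV97} will be used.

\begin{thm}[{\cite{TV97}}]\label{thm:TV}
\textup{(a)} The integral $F_\bl$ has a single-valued analytic
continuation to generic $(z,\varpi)\in(\C^\times)^n\times\mc P$, and
$\Psi_\bl$ satisfies the qKZ equations.

\textup{(b)} For $|a|,|b|,|\tau|<1$ and $c\ne0$,
\[
 \frac1{k!}\int_{\T^k}\prod_i
 \frac{(cs_i)_\infty(p/(cs_i))_\infty}{(as_i)_\infty(b/s_i)_\infty}
 \prod_{i\ne j}\frac{(s_i/s_j)_\infty}{(\tau s_i/s_j)_\infty}\,d^\times s
 =\prod_{j=0}^{k-1}
 \frac{(\tau)_\infty(\tau^jbc)_\infty(p\tau^ja/c)_\infty}
      {(\tau^{j+1})_\infty(\tau^jab)_\infty(p)_\infty}.
\]
\end{thm}

The equations in (a) are \cite[Corollary~5.19]{TV97}. Part (b) is an
integral form of the $q$-Morris identity \cite{Hab88,Kad88}.

\begin{rem}
The parameter $\eta$ of \cite{TV97} is $\tau^{-1}$. We have moved the
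nonsymmetric factors of the two weight functions into $\Phi$, absorbed the
tensor-coordinate factors into the basis $f^\bk$, and divided by
$\ell!\,(2\pi\ii)^\ell$. As a check on these conventions, let $n=2$ and let
$w'$ be the function $w$ for the reversed order of the factors. The leading
terms of the exchange identity $w'=R^{(1,2)}(z_1/z_2)w$ at $t_\ell=\infty$
and $t_\ell=0$ are the two relations \eqref{eq:R}. For $\ell=1$ and
$\Lambda_a=1$, the functions \eqref{eq:Psi} are exactly the circle
integrals of \cite{V26}.
\end{rem}

\section{The KZ integrals in arbitrary degree}\label{sec:kz}

\subsection{Integrals over the torus}

Put
\[
 \alpha=\nu-\frac12\sum_{a=1}^n\beta_a,\qquad
 \beta_0=\alpha-(\ell-1)\gamma,\qquad Z_0=0 .
\]
For $u=(u_1,\ldots,u_\ell)$ and a word $\ba$ of content $\bl$, let
\begin{gather*}
 \Phi^0=\prod_{i}\prod_{c=1}^n(1-u_i/Z_c)^{\beta_c}
        \prod_{i\ne j}(1-u_i/u_j)^\gamma,\qquad
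 \omega=\sum_\bb f^{\cont\bb}\prod_i\frac1{u_i-Z_{b_i}},\\
 W^0_\ba=\prod_i\Bigl((-u_i/Z_{a_i})^{\nu_{\bl,a_i}-\beta_{a_i}/2}
 \prod_{c<a_i}(-u_i/Z_c)^{-\beta_c}\Bigr)\prod_{a_i<a_j}(-u_i/u_j)^\gamma,
\end{gather*}
and $W_\bl^0=\sum_{\cont\ba=\bl}W^0_\ba$. For $Z\in\T^n\cap\mc U_1$ and
$\varpi\in\mc P_+$ the integral
\begin{equation}\label{eq:J}
 J_\bl(Z)=\frac1{\ell!\,(2\pi\ii)^\ell}\int_{\T^\ell}\Phi^0W^0_\bl\,\omega\,du
\end{equation}
converges absolutely and is holomorphic in $\varpi$. The total exponent of
each $u_i$ in $W^0_\ba$ is $\alpha$. Hence, off the walls $u_i=Z_c$ and
$u_i=u_j$, any function $\eta$ satisfies
\begin{equation}\label{eq:nabla}
 \frac{\partial}{\partial u_i}(\Phi^0W^0_\bl\eta)=\Phi^0W^0_\bl\,\nabla_i\eta,
 \qquad
 \nabla_i=\frac\partial{\partial u_i}+\sum_{c=0}^n\frac{\beta_c}{u_i-Z_c}
 +\sum_{j\ne i}\frac{2\gamma}{u_i-u_j}.
\end{equation}
The operators $\nabla_i$ do not depend on $\bl$.

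\subsection{Radial integrals and their loadings}

For $\sigma\in S_n$, the angular chamber $\mc D_{m,\sigma}\subset\mc O_m$
consists of the points with coordinates $e^{\ii\vartheta_a}$, where
$0<\vartheta_{\sigma(1)}<\cdots<\vartheta_{\sigma(n)}<2\pi/m$. Let
$Z\in\mc D_{1,\sigma}$. Put $\log Z_a=\ii\vartheta_a$ and
$\varepsilon_{bc}=\operatorname{sign}(\vartheta_c-\vartheta_b)$, so that
$\varepsilon_{bb}=0$. For any word $\bb$ of content $\bk$ define
\begin{equation}\label{eq:I}
 I_\bk(Z)=\prod_a\frac{Z_a^{\ell\beta_a/2}}{k_a!}
 \int_0^{Z_{b_1}}\!\!\cdots\int_0^{Z_{b_\ell}}
 \prod_ju_j^\alpha\;\Phi^0\,\omega\;du .
\end{equation}
Here $u_j=\rho_jZ_{b_j}$ with $0<\rho_j<1$. The powers of $Z_a$ and $u_j$
are defined by $\log Z_a$ and by $\log u_j=\log Z_{b_j}+\log\rho_j$. If
$b_i=b_j$, the two factors of $\Phi^0$ belonging to the pair $i,j$ are read
as $|(1-u_i/u_j)(1-u_j/u_i)|^\gamma$. The integrand is symmetric in $u$.
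The integral converges absolutely for $\varpi\in\mc P_+$ with
$\re\beta_0>-1$.

\section{Expansions of hypergeometric solutions at roots of unity}
\label{sec:main}

\subsection{Normalizations and the main theorem}

Let $X$ be a complex manifold. We say that a family $\phi_h$ \emph{has the
expansion} $\sum h^k\phi_k$ on $X$, and write $\phi_h\sim\sum h^k\phi_k$,
if the $\phi_k$ are holomorphic on $X$ and the following holds on every
compact subset. For small $h>0$ the function $\phi_h$ is holomorphic near
the subset, and $\phi_h-\sum_{k<N}h^k\phi_k=O(h^N)$ uniformly on it, for
each $N$. A \emph{unit} is a scalar family with an expansion in which
$\phi_0=1$.

For $\bl\in\mc Z$ put
\begin{align*}
 \sN_\bl&=\prod_{a=1}^n\prod_{j=0}^{l_a-1}
 \frac{\Gamma((j+1)\gamma)\,\Gamma(\beta_a+j\gamma)}{\Gamma(\gamma)},\\
 \sE_\bl&=\prod_{a=1}^n\prod_{j=0}^{l_a-1}
 \frac1{\Gamma(\beta_a/2+j\gamma-\nu_{\bl,a})\,
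        \Gamma(1+\beta_a/2+j\gamma+\nu_{\bl,a})}.
\end{align*}
The functions $1/\sN_\bl$ and $\sE_\bl$ are entire. Let
$\mc P^\circ\subset\mc P$ be the set on which no $\sE_\bl$ vanishes. With
$Q(A)=A(mA+1)/2$, set
\begin{equation}\label{eq:d}
 \begin{gathered}
 d'_\bl=\sum_al_a\bigl(Q(\nu_{\bl,a})-Q(\beta_a/2)\bigr)
 +\sum_{c<a}l_a\bigl(l_cQ(\gamma)-\beta_c/2\bigr),\\
 d_\bl=d'_\bl+\sum_aQ(\lambda_{\bl,a}),\qquad D=\diag(d_\bl).
 \end{gathered}
\end{equation}

Next we define the transition matrix. Let $\ba$ be the nondecreasing word
of content $\bl$. For $1\le j\le\ell$, $1\le c\le n$, and a word $\bb$, put
\[
 g_{jc}=\begin{cases}
 -\beta_c,&c<a_j,\\
 \beta_0+\beta_1+\cdots+\beta_{c-1}+2(j-1)\gamma,&c=a_j,\\
 0,&c>a_j,\end{cases}
\]
and $g_{jc}^\bb=g_{jc}-\gamma\,\#\{i<j:b_i=c\}$. Let
$[k]!=\prod_{s=1}^k\sin(\pi s\gamma)/\sin(\pi\gamma)$ and
\begin{equation}\label{eq:C}
 \boxed{\quad
 C^\sigma_{\bk\bl}=e^{-\pi\ii\ell\nu}\prod_a\frac{[k_a]!}{[l_a]!}
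 \sum_{\bb}\prod_{j=1}^\ell\frac{\sin\pi g^\bb_{jb_j}}\pi
 \exp\Bigl(\pi\ii\sum_c\varepsilon_{b_jc}\,g^\bb_{jc}\Bigr).\quad}
\end{equation}
The sum runs over the words $\bb$ of content $\bk$ with $b_j\le a_j$ for
all $j$. Thus $C^\sigma$ is triangular, and each diagonal entry consists of
the single term $\bb=\ba$.

\begin{thm}[Expansion in arbitrary degree]\label{thm:main}
There are holomorphic functions $\widehat B_\bl:\mc O_1\times\mc P\to V$,
$\bl\in\mc Z$, independent of $m$ and $\zeta$, with the following
properties.

\smallskip
\textup{(i)} On the whole of $\mc O_m\times\mc P$ there is an expansion
\begin{equation}\label{eq:main}
 \boxed{\quad
 \frac{e^{-hd_\bl}\,\Psi_\bl(z)}{\sN_\bl}\sim
 \widehat B_\bl(z^m)+\sum_{k\ge1}h^k\widehat B^{(k)}_\bl(z).\quad}
\end{equation}
In particular, off the poles of $\sN_\bl$ we have
$\Psi_\bl(z)\to B_\bl(z^m)$, where $B_\bl=\sN_\bl\widehat B_\bl$.

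\smallskip
\textup{(ii)} The function $\widehat B_\bl$ solves \eqref{eq:KZ} and equals
$\prod_a(-Z_a)^{\lambda_{\bl,a}}\widehat J_\bl$, where $\widehat J_\bl$ is a
function of the ratios $Z_a/Z_{a+1}$, holomorphic at the origin. The matrix
$\widehat J(0)$ is triangular with diagonal entries $\sE_\bl$. The matrix
$\widehat B$ is invertible on $\mc O_1\times\mc P^\circ$.

\smallskip
\textup{(iii)} There are matrices $G_k$ with entries in
$\Q(\zeta)(z,\varpi)$, independent of $\bl$ and without poles on
$\mc U_m\times\mc P^\circ$, such that
\begin{equation}\label{eq:rational}
 \boxed{\quad\widehat B_\bl^{(k)}(z)=G_k(z)\,\widehat B_\bl(z^m),
 \qquad k\ge1.\quad}
\end{equation}

\smallskip
\textup{(iv)} For $Z\in\mc D_{1,\sigma}$,
\begin{equation}\label{eq:radial}
 \boxed{\quad B_\bl(Z)=\sum_{\bk\succeq\bl}I_\bk(Z)\,C^\sigma_{\bk\bl}\quad}
\end{equation}
as meromorphic functions of $\varpi$ in the region of convergence of
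\eqref{eq:I}.
\end{thm}

Since $C^\sigma$ is generically invertible, \eqref{eq:radial} continues the
integrals $I_\bk$ meromorphically to $\mc P$ and remains valid there.

\begin{example}[degree one]
Let $\ell=1$, and label $\bl,\bk$ by the positions $i,j$ of their nonzero
entries. For fixed $\beta_a$ and $\nu$ nothing depends on $\gamma$, so the
condition $\re\gamma>0$ can be dropped. If all $\Lambda_a=1$, then
$g_{1c}=\gamma$ for $c<i$ and $g_{1i}=e_i\gamma$, where
$e_i=n/2-i+1-2\mu$. Formula \eqref{eq:C} gives, for $j<i$,
\[
 C^\sigma_{ji}=\frac{\sin\pi\gamma}\pi\,
 e^{\pi\ii\gamma(2\mu+e_i\varepsilon_{ji}+\sum_{c<i}\varepsilon_{jc})},
 \qquad
 C^\sigma_{ii}=\frac{\sin\pi e_i\gamma}\pi\,
 e^{\pi\ii\gamma(2\mu+\sum_{c<i}\varepsilon_{ic})}.
\]
These are the coefficients in \cite[Theorem~5.1]{V26}, and \eqref{eq:I}
gives the radial integrals of that theorem.
\end{example}

The rest of this section is the proof. The existence of the expansion is
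established in Subsections~\ref{sub:zone} and~\ref{sub:spread}. Its
coefficients are identified in
Subsections~\ref{sub:torus}--\ref{sub:radial}.

\subsection{Pochhammer products and theta functions}

The first lemma is a form of the Euler--Maclaurin formula. We include the
proof because the remainder has to be controlled near $y^m=1$.

\begin{lem}[Ratios of products]\label{lem:poch}
Let $\Pi(y)=(P^Ay)_\infty/(P^{A'}y)_\infty$.

\textup{(a)} On $\{y:y^m\notin[1,\infty)\}\times\C^2$,
\[
 \Pi\sim(1-y^m)^{A'-A}\sum_{k\ge0}h^kr_k,\qquad r_0=1,\quad
 r_k\in(1-y^m)^{-k}\,\Q(\zeta)[y,A,A'].
\]

\textup{(b)} Fix real $A,A'$ with $A'>0$. Let $y\in\T$ and
$\delta=|1-y^m|$. Then $\Pi=O((\delta+h)^{A'-A})$. For $\delta\ge\sqrt h$,
the remainder after $N$ terms in \textup{(a)} is
$O(\delta^{A'-A}(h/\delta)^N)$. Both estimates are uniform in $y$.

\textup{(c)} Up to factors that are units on $\C$,
\[
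 \frac{(pP^A)_\infty}{(p)_\infty}=\frac{(mh)^{-A}}{\Gamma(1+A)},\qquad
 \frac{(P^A)_\infty}{(p)_\infty}=\frac{h\,(mh)^{-A}}{\Gamma(A)}.
\]
\end{lem}

\begin{proof}
Let $\mathsf b_j$ be the Bernoulli polynomials. For a holomorphic function
$\varphi$ put
\[
 E(v)=\sum_{j=1}^N\frac{\mathsf b_j(A')-\mathsf b_j(A)}{j!}\,
 h^{j-1}\varphi^{(j-1)}(v).
\]
The identity $\sum_{j\ge0}\mathsf b_j(A)X^{j-1}/j!=e^{AX}/(e^X-1)$ and
Taylor's formula give, for bounded $A,A'$,
\begin{equation}\label{eq:EM}
 \varphi(v+hA)-\varphi(v+hA')=E(v)-E(v+h)
 +O\Bigl(h^{N+1}\max_{|v'-v|\le Ch}|\varphi^{(N+1)}(v')|\Bigr).
\end{equation}

Take $\varphi(v)=\Log(1-ye^{-v})$ and $\delta_1=|1-y|$. Assume either that
$y$ lies in a compact subset of $\C\setminus[1,\infty)$, or that $|y|\le1$
and $\delta_1\ge Mh$ for a large fixed integer $M$. In both cases, for
$v\ge0$ the distance from $ye^{-v}$ to $[1,\infty)$ is at least a constant
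times $\delta_1+1-e^{-v}$. The maximum in \eqref{eq:EM} is therefore
$O(e^{-v}(\delta_1+1-e^{-v})^{-N-1})$. Sum over $v\in h\Z_{\ge0}$ and
compare the sum of the errors with an integral. The result is
\begin{equation}\label{eq:baseP}
 \frac{(P^Ay;P)_\infty}{(P^{A'}y;P)_\infty}
 =\exp\bigl(E(0)+O((h/\delta_1)^N)\bigr),
\end{equation}
where the products have base $P$. The coefficient of $h^0$ in $E(0)$ is
$(A'-A)\Log(1-y)$, and that of $h^k$, $k\ge1$, lies in
$(1-y)^{-k}\Q[y,A,A']$.

Now let $|y|=1$ and $A'>0$. Apply \eqref{eq:baseP} with $N=1$ at the point
$P^{2M}y$, whose distance from $1$ is at least $Mh$ and is comparable with
$\delta_1+h$. The $2M$ omitted factors $(1-P^{A+k}y)/(1-P^{A'+k}y)$ are
bounded, since their denominators have modulus at least $1-P^{A'}$. Hence
the left side of \eqref{eq:baseP} is $O((\delta_1+h)^{A'-A})$ on all of
$\T$. Parts (a) and (b) now follow from
\[
 (P^Ay)_\infty=\prod_{j=0}^{m-1}(P^{A+j/m}\zeta^jy;P)_\infty,\qquad
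 \sum_{j=0}^{m-1}\Log(1-\zeta^jy)=\Log(1-y^m).
\]

For (c), use \eqref{eq:EM} with the exponents $A+1$ and $1$ and with
$\varphi(v)=\log((1-e^{-v})/v)$. This function is holomorphic near
$[0,\infty)$ and vanishes at $0$. It satisfies
$\varphi^{(j)}(v)=O((1+v)^{-j})$ for $j\ge1$, and
$\varphi(v)=-\log v+o(1)$ at infinity. We obtain
\[
 \prod_{k=1}^L\frac{1-P^{k+A}}{1-P^k}
 =\prod_{k=1}^L\frac{k+A}k\cdot\exp\bigl(E(0)-E(hL)+O(h^N)\bigr).
\]
As $L\to\infty$, the right side tends to
$h^{-A}\Gamma(1+A)^{-1}\exp(E(0)+O(h^N))$. By \eqref{eq:baseP}, the other
$m-1$ factors of $(pP^A)_\infty/(p)_\infty$ contribute
$\prod_{j=1}^{m-1}(1-\zeta^j)^{-A}=m^{-A}$ times a unit. This proves the
first formula. The second follows because $(1-P^A)/(hA)$ is a unit.
\end{proof}

\begin{lem}[Ratios of theta functions]\label{lem:theta}
Locally uniformly in $A\in\C$ and in $y$ with $y^m\notin[0,\infty)$, and for
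every $N$,
\[
 \frac{\theta(P^{-A}y)}{\theta(y)}=(-y^m)^Ae^{hQ(A)}+O(h^N).
\]
\end{lem}

\begin{proof}
Let $\theta_P$ be the theta function with base $P$, and let $s=\Log(-y)$.
The triple product identity and Poisson summation give
\[
 \theta_P(y)=\sum_{k\in\Z}e^{k(s+h/2)-hk^2/2}
 =\sqrt{2\pi/h}\,\sum_{j\in\Z}e^{(s+h/2+2\pi\ii j)^2/(2h)}.
\]
For $|\operatorname{Im}s|<\pi$, the terms with $j\ne0$ are exponentially
small compared with the term $j=0$. So $\theta_P(P^{-A}y)/\theta_P(y)$
equals $(-y)^Ae^{hA(A+1)/2}$ up to an exponentially small error. It remains
to use that $\theta(y)$ is a constant multiple of
$\prod_{j=0}^{m-1}\theta_P(P^{j/m}\zeta^jy)$, and that
$\sum_j\Log(-\zeta^jy)=\Log(-y^m)$.
\end{proof}

\subsection{The integrals in the asymptotic zone}\label{sub:zone}

From now on $\ba$ is the nondecreasing word of content $\bl$. By symmetry,
\begin{equation}\label{eq:oneword}
 F_\bl=\frac1{l_1!\cdots l_n!}\int_{\T^\ell}\Phi\,W_\ba\,w\,d^\times t .
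\end{equation}
Cancellation of common factors gives
$\Phi W_\ba=\prod_{i,c}\phi_{ic}(t_i/z_c)\prod_{i<j}\psi_{ij}(t_i/t_j)$,
where
\begin{equation}\label{eq:factors}
 \begin{aligned}
 \phi_{ic}(y)&=\begin{cases}
 (p\xi_c^{-1}/y)_\infty/(p\xi_c/y)_\infty,&c<a_i,\\[3pt]
 \dfrac{(\varkappa_{\bl,c}^{-1}y)_\infty}{(\xi_cy)_\infty}\,
 \dfrac{(p\varkappa_{\bl,c}/y)_\infty}{(p\xi_c/y)_\infty},&c=a_i,\\[10pt]
 (\xi_c^{-1}y)_\infty/(\xi_cy)_\infty,&c>a_i,
 \end{cases}\\[4pt]
 \psi_{ij}(y)&=\begin{cases}
 \dfrac{(y)_\infty}{(\tau y)_\infty}\,
 \dfrac{(1/y)_\infty}{(\tau/y)_\infty},&a_i=a_j,\\[10pt]
 \tau^{-1}\dfrac{(y)_\infty}{(\tau y)_\infty}\,
 \dfrac{(py/\tau)_\infty}{(py)_\infty},&a_i<a_j.
 \end{cases}
 \end{aligned}
\end{equation}
Put $x_a=z_a/z_{a+1}$ for $a<n$. Apart from its last assertion, the next
lemma is the computation of asymptotic solutions from \cite{TV97}. We redo
it in the present normalization.

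\begin{lem}[Leading coefficients]\label{lem:zone}
For $h>0$, the function $F_\bl$ depends on $z$ only through $x$, and it is
holomorphic near $\{x:|x_a|\le1\}\times\mc P_+$. The matrix $F|_{x=0}$ is
triangular, with diagonal entries
\begin{equation}\label{eq:Xi}
 \Xi_\bl=\prod_{c<a}\xi_c^{l_a}\;\prod_a\prod_{j=0}^{l_a-1}
 \frac{(\tau)_\infty(\tau^j\xi_a\varkappa_{\bl,a}^{-1})_\infty
       (p\tau^j\xi_a\varkappa_{\bl,a})_\infty}
      {(\tau^{j+1})_\infty(\tau^j\xi_a^2)_\infty(p)_\infty}.
\end{equation}
Moreover, $\Xi_\bl=\sN_\bl\sE_\bl\chi_\bl$, where $\chi_\bl$ is a unit on
$\mc P$.
\end{lem}

\begin{proof}
Substitute $t_i=z_{a_i}s_i$, $s\in\T^\ell$, in \eqref{eq:oneword}. Each of
the ratios
\[
 z_c/t_i\quad(c<a_i),\qquad t_i/z_c\quad(c>a_i),\qquad
 t_i/t_j\quad(a_i<a_j)
\]
becomes a number of modulus one times a nonconstant monomial in $x$. Since
$|\xi_c|,|\tau|<1$, the corresponding factor in \eqref{eq:factors} is
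holomorphic in this ratio on the closed unit disk. The remaining factors
depend only on $s$ and are regular on $\T^\ell$.

Each summand of $w$ is a product of fractional linear functions of the same
arguments. For $|x_a|\le1$ its only poles are simple ones, at
$t_i=\xi_cz_c$ with $c>a_i$ and at $t_i=t_j$. These are cancelled by zeros
of $\phi_{ic}$ and $\psi_{ij}$. So the integral over $s$ is holomorphic
near the closed polydisk.

Let $x=0$. The summand of $w$ indexed by $\bb$ vanishes unless $b_i\le a_i$
for all $i$, because of the factors $t_i/(t_i-\xi_{b_i}z_{b_i})$. This
gives triangularity and shows that only $\bb=\ba$ contributes to the
diagonal. That summand becomes
\[
 \prod_i(1-\xi_{a_i}/s_i)^{-1}\prod_{c<a}\xi_c^{l_a}\tau^{l_cl_a}.
\]
Also $\phi_{ic}=1$ for $c\ne a_i$, and $\psi_{ij}=\tau^{-1}$ for $a_i<a_j$.
The integral splits into $n$ integrals of the form given in
Theorem~\ref{thm:TV}(b), which yields \eqref{eq:Xi}.

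Finally, apply Lemma~\ref{lem:poch}(c) to each fraction in \eqref{eq:Xi}.
Its numerator and denominator each contain two products of the form
$(P^A)_\infty$ and one of the form $(pP^A)_\infty$. In both, the exponents
$A$ add up to $\beta_a+(2j+1)\gamma$. So the powers of $h$ and $m$ cancel,
and the gamma functions give $\sN_\bl\sE_\bl$.
\end{proof}

\subsection{Propagation by the difference equations}\label{sub:spread}

The set
\[
 \mc X_m=\{x\in\C^{n-1}:(x_a\cdots x_{b-1})^m\notin[1,\infty)
 \text{ for }1\le a<b\le n\}
\]
is open and star-shaped about $0$. It contains the image of $\mc O_m$.

\begin{prop}[Existence of the expansion]\label{prop:exist}
The family $F_\bl/\sN_\bl$ has an expansion on $\mc X_m\times\mc P$. At
$x=0$, its leading coefficient is $\sE_\bl f^\bl$ plus a linear combination
of the $f^\bk$ with $\bk\succ\bl$.
\end{prop}

\begin{proof}
\textbf{1. Transport toward $x=0$.}
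For $\bc\in\Z_{\ge0}^n$, let $T_\bc$ be the qKZ transport from $z$ to
$P^\bc z=(P^{c_1}z_1,\ldots,P^{c_n}z_n)$. Since $P=p^m$, it is a finite
product of twists and matrices $R^{(a,b)}(p^jz_a/z_b)$. By \eqref{eq:Rhol},
it is holomorphic in $(x,\varpi,h)$ near $\mc X_m\times\mc P\times\{0\}$
and equals $\id$ for $h=0$. The shift $z_a\mapsto pz_a$ multiplies $Y_\bl$
by $P^{\lambda_{\bl,a}}$. Therefore
\begin{equation}\label{eq:transport}
 P^{\epsilon_\bl}F_\bl(P^\bc z)=T_\bc F_\bl(z),\qquad
 \epsilon_\bl=m\sum_ac_a\lambda_{\bl,a}.
\end{equation}
For generic $\varpi\in\mc P_+$ the triangular matrix $F|_{x=0}$ is
invertible. So $T_\bc|_{x=0}$ is triangular with diagonal entries
$P^{\epsilon_\bk}$. By analyticity, this holds for all $\varpi$ and all
small $h$.

For $\varpi\in\mc P_+$ and small $h>0$, write
\[
 U=\frac{F_\bl}{\sN_\bl\chi_\bl}
 =\sum_{\bj,\bk}U_{\bj,\bk}\,x^\bj f^\bk,\qquad U_{0,\bl}=\sE_\bl .
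\]
It suffices to prove that $U$ has an expansion on $\mc X_m\times\mc P$. The
assertion about $x=0$ then follows from Lemma~\ref{lem:zone}.

\medskip\noindent
\textbf{2. Taylor coefficients and removal of resonances.}
We claim that each $U_{\bj,\bk}$ extends holomorphically to
$\mc B\times\{|h|<h_0\}$. Here $\mc B\subset\mc P$ is any ball, and $h_0$
may depend on $\mc B$ and $\bj$.

Take $c_a=(\ell+1)^{n-a}$. Compare the coefficients of $x^\bj f^\bk$ in
\eqref{eq:transport} and divide by $h$. With
$|\bj|_\bc=\sum_aj_a(c_a-c_{a+1})$, this expresses
\[
 h^{-1}\bigl(P^{|\bj|_\bc+\epsilon_\bl}-P^{\epsilon_\bk}\bigr)U_{\bj,\bk}
\]
as a linear combination of the $U_{\bj,\bk'}$ with $\bk'\prec\bk$ and of
coefficients of lower degree in $x$. The coefficients of the combination
are holomorphic in $(\varpi,h)$. The scalar in front of $U_{\bj,\bk}$ is
the affine function $L=\epsilon_\bk-\epsilon_\bl-|\bj|_\bc$ of $\varpi$,
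times a holomorphic function equal to $1$ at $h=0$.

If $\bk=\bl$ and $\bj\ne0$, then $L$ is a nonzero constant. If
$\bk\ne\bl$, the coefficient of $\nu$ in $L$ is $m\sum c_a(k_a-l_a)$, which
is nonzero by uniqueness of expansions in base $\ell+1$. Induction from
$U_{0,\bl}=\sE_\bl$ now gives $U_{\bj,\bk}=\phi/(L_1\cdots L_s)$, where
$\phi$ is holomorphic on $\mc B\times\{|h|<h_0\}$ and each $L_i$ is an
affine function that involves $\nu$.

Since $\nu$ is unrestricted in $\mc P_+$, each hyperplane $L_i=0$ meets
$\mc P_+$. After enlarging $\mc B$, we may assume that it meets
$\mc B\cap\mc P_+$. On this set $U_{\bj,\bk}$ is holomorphic for every small
real $h>0$, by Lemma~\ref{lem:zone}. So $\phi$ vanishes on the product of
an open subset of $\{L_1=0\}$ and a real interval of values of $h$. By the
identity theorem it vanishes whenever $L_1=0$, and hence $\phi/L_1$ is
holomorphic. Repeating this for $L_2,\ldots,L_s$ proves the claim.

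\medskip\noindent
\textbf{3. The remainder.}
Now take $c_a=n-a$, so that $x\mapsto Px$. Equation \eqref{eq:transport}
becomes
\[
 (\Delta_h-\mc A)U=0,\qquad
 \Delta_hU=\frac{U(x)-U(Px)}{1-P},\qquad
 \mc A=\frac{\id-P^{-\epsilon_\bl}T_\bc}{1-P}.
\]
The matrix $\mc A$ is holomorphic at $h=0$. We put
$\Delta_0=\sum x_a\partial/\partial x_a$.

Choose open sets $X\Subset X'\Subset\mc X_m$, star-shaped about $0$, and
balls $\mc B\Subset\mc B'$ centered at $0$. The sets $X\times\mc B$ exhaust
$\mc X_m\times\mc P$. Choose an integer $k\ge1$ with $|\mc A|\le k/4$ on
$X'\times\mc B'$ for small $|h|$. Let $\mc H$ be the Banach space of
holomorphic $V$-valued functions on $X\times\mc B$ with finite norm
$\|v\|=\sup|v|/|x|^k$. Define
\[
 S_hv=(1-P)\sum_{j\ge0}v(P^jx)\quad(h>0),\qquad
 S_0v=\int_0^1v(\rho x)\,\frac{d\rho}\rho .
\]
Then $\Delta_hS_h=\id$, and also $S_h\Delta_h=\id$ for $h>0$. The norms of
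$S_h$ and $S_0$ are at most $(1-P)/(1-P^k)$ and $1/k$, hence at most $2/k$
for small $h$. So for $g\in\mc H$ the equation $(\Delta_h-\mc A)v=g$ has
the solution
\begin{equation}\label{eq:neumann}
 v=\sum_{j\ge0}(S_h\mc A)^jS_hg,\qquad \|v\|\le4\|g\| .
\end{equation}
For $h>0$ it is the only solution in $\mc H$.

Let $U^{<k}$ be the Taylor polynomial of $U$ of degree less than $k$. By
Step~2, the function $g=-(\Delta_h-\mc A)U^{<k}$ is holomorphic on
$X'\times\mc B'\times\{|h|<h_0\}$. It vanishes to order $k$ at $x=0$, since
it does so for $\varpi\in\mc P_+$ and $h>0$. Let $v$ be given by
\eqref{eq:neumann}. Uniqueness, applied on a small ball about $x=0$, shows
that $U=U^{<k}+v$ there for $\varpi\in\mc B\cap\mc P_+$. Thus $U^{<k}+v$ is
the holomorphic continuation of $U$ to $X\times\mc B$.

It remains to expand $v$. Substituting a formal series $\sum h^jv_j$ into
$(\Delta_h-\mc A)v=g$ gives equations $(\Delta_0-\mc A|_{h=0})v_j=g_j$.
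Each $g_j$ is built from $g$, $\mc A$, and the functions $\Delta_0^sv_i$
with $i<j$, and vanishes to order $k$ at $x=0$. These equations are solved
successively by \eqref{eq:neumann} with $h=0$; the series converges locally
uniformly on all of $X'\times\mc B'$, because the same bound applies on
each smaller product of the above kind. The function
\[
 g-(\Delta_h-\mc A)\sum_{j<N}h^jv_j
\]
is holomorphic near $\overline{X\times\mc B}\times\{0\}$, is divisible by
$h^N$, and vanishes to order $k$ at $x=0$. Its norm is therefore $O(h^N)$.
By \eqref{eq:neumann} and uniqueness, $\|v-\sum_{j<N}h^jv_j\|=O(h^N)$.
\end{proof}

\subsection{Expansion on the torus and cyclotomic averaging}
\label{sub:torus}

Let $z\in\T^n\cap\mc U_m$ and $t\in\T^\ell$. Put $Z=z^m$ and $u_i=t_i^m$.
Off the walls $u_i=Z_c$ and $u_i=u_j$, Lemmas~\ref{lem:poch}(a)
and~\ref{lem:theta} give the pointwise expansions
\begin{equation}\label{eq:pointwise}
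 \Phi\,w\sim\Phi^0(u;Z)\sum_{k\ge0}h^k\varrho_k(t;z),\qquad
 W_\bl=e^{hd'_\bl}W^0_\bl(u;Z)+O(h^N).
\end{equation}
The exponent $d'_\bl$ is the same for all words of content $\bl$; in
computing it one uses $Q(-A)-Q(A)=-A$. The $V$-valued functions $\varrho_k$
are symmetric and rational in $t$, with coefficients in the field
$\FF=\Q(\zeta)(z,\varpi)$. They do not depend on $\bl$. Define
$\omega^{(k)}$ by
\[
 u_1\cdots u_\ell\,\omega^{(k)}(u)=\frac1{m^\ell}\sum_{\bj\in(\Z/m)^\ell}
 \varrho_k(\zeta^{j_1}t_1,\ldots,\zeta^{j_\ell}t_\ell).
\]
The components of $\omega^{(k)}$ are symmetric elements of the ring
\[
 \mc R=\FF\bigl[u_i,\ (u_i-Z_c)^{-1},\ (u_i-u_j)^{-1}\bigr],
 \qquad 0\le c\le n,\quad i\ne j .
\]
We have $\varrho_0=\sum_\bb f^{\cont\bb}\prod_it_i/(t_i-z_{b_i})$, and the
average of $t/(t-z_c)$ is $u/(u-Z_c)$. Hence $\omega^{(0)}=\omega$.

\begin{lem}[Termwise integration]\label{lem:termwise}
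Let $z\in\T^n\cap\mc U_m$, and let $\varpi$ be real with
$\gamma,\beta_1,\ldots,\beta_n\ge2N+1$. Then
\[
 e^{-hd'_\bl}F_\bl(z)=\sum_{k<N}\frac{h^k}{\ell!\,(2\pi\ii)^\ell}
 \int_{\T^\ell}\Phi^0W^0_\bl\,\omega^{(k)}\,du+O(h^N).
\]
\end{lem}

\begin{proof}
A symmetric function cannot have a simple pole along $t_i=t_j$. So
$w\prod_{i,c}(1-\xi_cz_c/t_i)$ is a Laurent polynomial in $t$ whose
coefficients are entire in $h$. The integrand of \eqref{eq:oneword} is the
product of this polynomial and the functions $\phi_{ic}(y)/(1-\xi_c/y)$ and
$\psi_{ij}(y)$, evaluated at $y=t_i/z_c$ and $y=t_i/t_j$.

Let $\varphi$ be one of these functions on $\T$, and let $\delta=|1-y^m|$.
Each ratio of two products in \eqref{eq:factors} is of the type considered
in Lemma~\ref{lem:poch}(b), with argument $y^{\pm1}$ or $\zeta y^{\pm1}$
and with $A'>0$. The differences $A'-A$ add up to $\beta_c$ for $\phi_{ic}$
and to $2\gamma$ for $\psi_{ij}$. The factor $(1-\xi_c/y)^{-1}$ satisfies
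the same estimates with exponent $-1$. Thus, for some $L\ge2N$,
\[
 \varphi=O((\delta+h)^L),\qquad
 \varphi=\sum_{k<N}h^k\varphi_k+O(\delta^{L-N}h^N)
 \quad\text{if }\delta\ge\sqrt h,
\]
where $\varphi_k=O(\delta^{L-k})$. If $\delta\le\sqrt h$, then $\varphi$ and
all $h^k\varphi_k$ are $O(h^{L/2})=O(h^N)$. So
$\varphi=\sum_{k<N}h^k\varphi_k+O(h^N)$ uniformly on $\T$.

Consequently the pointwise expansion of the integrand is uniform on
$\T^\ell$ modulo $O(h^N)$. We integrate it, use \eqref{eq:pointwise}, and
pass from $t$ to $u$.
\end{proof}

\subsection{Rationality and proof of parts (i)--(iii)}

We need the following consequence of the theorem of Esnault, Schechtman,
and Viehweg \cite{ESV92}. Consider finitely many distinct affine
hyperplanes $\{y_s=0\}$ in $\C^\ell$ with weights $a_s$, and give the
hyperplane at infinity the weight $-\sum a_s$. Suppose that no sum of
weights over a set of these hyperplanes is a positive integer. Then every
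algebraic $\ell$-form on the complement is cohomologous, for the
differential $d+\sum a_s\,d\log y_s$ on algebraic forms, to a linear
combination of the forms $d\log y_{s_1}\wedge\cdots\wedge d\log y_{s_\ell}$.

For $\bk=(k_0,\ldots,k_n)$, let
$\omega_\bk=\sum_\bb\prod_i(u_i-Z_{b_i})^{-1}$, the sum being over the
words of content $\bk$ in the letters $0,\ldots,n$. The $\omega_\bk$ with
$k_0=0$ and $\sum k_a=\ell$ are the components of $\omega$.

\begin{lem}[Reduction to weight functions]\label{lem:reduce}
Modulo $\sum_i\nabla_i\mc R$, every symmetric element of $\mc R$ is an
$\FF$-linear combination of the components of $\omega$.
\end{lem}

\begin{proof}
Embed $\FF$ in $\C$ by giving $z,\varpi$ algebraically independent values.
It is enough to prove the statement for $\mc R\otimes_\FF\C$, since an
$\FF$-linear projection $\C\to\FF$ can then be applied to the coefficients.
The weights in \eqref{eq:nabla} are $\beta_0,\ldots,\beta_n,2\gamma$. Every
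integer combination of them is zero or transcendental, so the quoted result
applies. It shows that our element is congruent to a function $\phi$ with
at most simple poles, which is $O(1/u_i)$ as any one $u_i\to\infty$.

The subspace $\sum\nabla_i\mc R$ is invariant under $S_\ell$, so we may
symmetrize $\phi$. It then has no poles along $u_i=u_j$. Partial fractions
in each variable show that $\phi$ is a combination of the $\omega_\bk$ with
$k_0\ge0$.

To remove the terms with $k_0>0$ we use the standard relation (compare
\cite{SV91}). For $k_0+\cdots+k_n=\ell-1$,
\[
 \sum_i\nabla_i\,\omega_\bk(u_1,\ldots,\widehat{u_i},\ldots,u_\ell)
 =\sum_{c=0}^n(k_c+1)(\beta_c+k_c\gamma)\,\omega_{\bk+\mathbf 1_c},
\]
where $\mathbf 1_c$ is the $c$th unit vector. This follows by grouping the
terms in pairs $\{i,j\}$ and using
\[
 \frac1{u_i-u_j}\Bigl(\frac1{u_j-Z_c}-\frac1{u_i-Z_c}\Bigr)
 =\frac1{(u_i-Z_c)(u_j-Z_c)}.
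\]
Since $\beta_0+k_0\gamma\ne0$, induction on $k_0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts \textup{(i)--(iii)}]
By Proposition~\ref{prop:exist}, there is an expansion
\[
 e^{-hd'_\bl}F_\bl/\sN_\bl\sim\sum_{k\ge0}h^kF^{(k)}_\bl
 \qquad\text{on }\mc X_m\times\mc P .
\]
Define $\widehat J_\bl$ to be $F_\bl^{(0)}$ for $m=1$, and put
$\widehat B_\bl=\prod_a(-Z_a)^{\lambda_{\bl,a}}\widehat J_\bl$.
Lemma~\ref{lem:termwise} with $N=1$ and analytic continuation in $\varpi$
give
\begin{equation}\label{eq:leading}
 \sN_\bl F^{(0)}_\bl(z)=J_\bl(z^m)=\sN_\bl\widehat J_\bl(z^m),
 \qquad z\in\T^n\cap\mc U_m,\quad\varpi\in\mc P_+ .
\end{equation}

\smallskip\noindent\emph{The coefficients.}
Lemma~\ref{lem:reduce} provides a matrix $G_k$ over $\FF$ and vectors
$\eta_i$ over $\mc R$ with
\[
 \omega^{(k)}=G_k\,\omega+\sum_i\nabla_i\eta_i .
\]
This is an identity in $z$ and $\varpi$, so the orders of the poles of
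$\eta_i$ in $u$ do not depend on $\varpi$. Let $z\in\T^n\cap\mc U_m$ and let
$\varpi$ be real, avoiding the poles of the finitely many coefficients from
$\FF$ that occur. Take $\gamma,\beta_1,\ldots,\beta_n$ larger than $2k+3$
and larger than these orders plus one. Then $\Phi^0W^0_\bl\eta_i$ vanishes
on the walls and has bounded derivatives off them. By \eqref{eq:nabla}, the
integral of $\Phi^0W^0_\bl\nabla_i\eta_i\,du$ over $\T^\ell$ is zero.
Lemma~\ref{lem:termwise} and \eqref{eq:leading} now give
\begin{equation}\label{eq:Fk}
 F_\bl^{(0)}(z)=\widehat J_\bl(z^m),\qquad
 F^{(k)}_\bl(z)=G_k(z)\,\widehat J_\bl(z^m)
\end{equation}
on a nonempty open subset of $\T^n\times\R^{n+2}$.

Such a subset is a set of uniqueness for meromorphic functions on the
connected manifold $\{z\in(\C^\times)^n:x\in\mc X_m\}\times\mc P$. So
\eqref{eq:Fk} holds throughout this manifold. By Lemma~\ref{lem:theta}, on
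$\mc O_m\times\mc P$ we have
\[
 Y_\bl=\prod_a(-z_a^m)^{\lambda_{\bl,a}}e^{hQ(\lambda_{\bl,a})}+O(h^N)
\]
for every $N$. This proves \eqref{eq:main} and \eqref{eq:rational}.

\smallskip\noindent\emph{The KZ equations and invertibility.}
Take $m=1$, subtract $\Psi_\bl(z)$ from both sides of the qKZ equation, and
divide by $-h\sN_\bl$. Locally uniform convergence of holomorphic functions
and \eqref{eq:first} give \eqref{eq:KZ} in the limit. The form of
$\widehat J(0)$ is part of Proposition~\ref{prop:exist}. For
$\varpi\in\mc P^\circ$ it shows that $\det\widehat J$ is not identically
zero. Every branch of $\widehat J\diag(\prod_aZ_a^{\lambda_{\bl,a}})$ solves
\eqref{eq:KZ} on the connected set of $Z\in(\C^\times)^n$ whose ratios lie
in $\mc X_1$. By Liouville's formula, $\det\widehat J$ has no zeros there.
This proves (ii).

\smallskip\noindent\emph{The poles of $G_k$.}
Let $\mc T_a(Z;h)$ be the Taylor series in $h$ of the KZ parallel transport
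from $Z$ to $(\ldots,e^{-hs}Z_a,\ldots)$, $0\le s\le1$, taken at $s=1$.
Explicitly,
\begin{equation}\label{eq:T}
 \mc T_a=\sum_{j\ge0}\frac{(-h)^j}{j!}H_a^{[j]},\qquad H_a^{[0]}=\id,\qquad
 H_a^{[j+1]}=Z_a\frac{\partial H_a^{[j]}}{\partial Z_a}
 +H_a^{[j]}\,\gamma H_a .
\end{equation}
Put $G=\id+\sum_{k\ge1}h^kG_k$. Inserting \eqref{eq:main} into the $m$-step
qKZ equation in the direction $a$ gives
\[
 G(\ldots,e^{-h}z_a,\ldots)\,\mc T_a(z^m;mh)=T_{\mathbf 1_a}(z)\,G(z).
\]
Both transports are series with constant term $\id$ and with coefficients
holomorphic on $\mc U_m\times\mc P$. In the coefficient of $h^{k+1}$ the
matrix $G_{k+1}$ cancels. What remains expresses
$z_a\partial G_k/\partial z_a$ linearly through $G_k$ and the derivatives of
the $G_j$ with $j<k$.

Assume that these $G_j$ are holomorphic on $\mc U_m\times\mc P^\circ$. Then
$G_k$ satisfies a linear inhomogeneous differential system with holomorphic
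coefficients there. Also $G_k=\widehat B^{(k)}(z)\widehat B(z^m)^{-1}$ is
holomorphic on $\mc O_m\times\mc P^\circ$. It therefore continues along
every path in $\mc U_m$, holomorphically in $\varpi\in\mc P^\circ$. Being
rational, it has no poles on $\mc U_m\times\mc P^\circ$.
\end{proof}

\subsection{Transition coefficients and proof of part (iv)}
\label{sub:radial}

By \eqref{eq:leading}, for $Z\in\mc D_{1,\sigma}$ and $\varpi\in\mc P_+$,
\begin{equation}\label{eq:BJ}
 B_\bl=e^{-\pi\ii\ell\nu}\prod_aZ_a^{\lambda_{\bl,a}}\,J_\bl,
 \qquad\log Z_a=\ii\vartheta_a .
\end{equation}
We contract the circles in $J_\bl$ onto the radii one at a time, in the
manner usual for integrals of Selberg type. By analyticity we may assume
that $\varpi$ is real, that $\gamma$ is irrational, and that
$\gamma,\beta_0,\ldots,\beta_n>1$. All integrands below are then bounded.

\medskip\noindent
\textbf{1. Ordering the variables.}
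Put
\[
 \Theta=\prod_{j,c}(-u_j/Z_c)^{g_{jc}}\prod_{i<j}(-u_i/u_j)^\gamma .
\]
For $c=a_j$, the definitions give
\begin{equation}\label{eq:g}
 g_{jc}=\nu_{\bl,c}-\frac{\beta_c}2
 +\gamma\,\#\{i<j:a_i=c\}-\gamma\,\#\{i>j:a_i=c\}.
\end{equation}
Hence $\Theta/W^0_\ba$ is the product, over the pairs $i<j$ with
$a_i=a_j=c$, of the factors
\[
 (-u_i/u_j)^\gamma(-u_i/Z_c)^{-\gamma}(-u_j/Z_c)^\gamma=e^{\pm\pi\ii\gamma}.
\]
The sign is positive exactly when $u_i$ precedes $u_j$ on the circle
traversed counterclockwise from $Z_c$. The generating function for
inversions shows that the sum of $\Theta$ over the stabilizer of $\ba$ in
$S_\ell$ is $W^0_\ba\prod_a[l_a]!$. So its sum over $S_\ell$ is
$W^0_\bl\prod_a[l_a]!$. For $y\notin[0,\infty)$,
\begin{equation}\label{eq:pair}
 (1-y)^\gamma(1-1/y)^\gamma(-y)^\gamma=(1-y)^{2\gamma}.
\end{equation}
It follows that
\[
 J_\bl=\frac{(2\pi\ii)^{-\ell}}{\prod_a[l_a]!}\int_{\T^\ell}
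 \prod_{j,c}(-u_j/Z_c)^{g_{jc}}(1-u_j/Z_c)^{\beta_c}
 \prod_{i<j}(1-u_i/u_j)^{2\gamma}\,\omega\,du .
\]

\medskip\noindent
\textbf{2. Contraction onto the radii.}
Suppose that $u_i=\rho_iZ_{b_i}$ with $b_i\le a_i$ for $i<j$, and that
$u_i\in\T$ for $i>j$. As a function of $u_j$, the last integrand is
holomorphic in the unit disk slit along the radii $[0,Z_b]$ with
$b\le a_j$. It is $O(|u_j|^{\beta_0})$ at the origin. By Cauchy's theorem,
the integral over $u_j\in\T$ is the sum over $b\le a_j$ of the integrals
from $0$ to $Z_b$ of the boundary value at $\rho_jZ_be^{-\ii0}$ minus the
boundary value at $\rho_jZ_be^{+\ii0}$.

At $\rho_jZ_be^{\pm\ii0}$, the factor $(-u_j/Z_b)^{g_{jb}}$ has phase
$e^{\mp\pi\ii g_{jb}}$. For $i<j$ with $b_i=b$, the factor
$(1-u_i/u_j)^{2\gamma}$ has phase $e^{\pm2\pi\ii\gamma}$ if
$\rho_i>\rho_j$, and is positive otherwise. All other factors are
continuous across the slit. So, together with one factor $(2\pi\ii)^{-1}$,
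the difference of the boundary values replaces these factors by their
absolute values times
\[
 \frac1\pi\sin\pi(g_{jb}-2\gamma N_j),\qquad
 N_j=\#\{i<j:b_i=b,\ \rho_i>\rho_j\}.
\]
We set $b_j=b$ and repeat the step for $j=1,\ldots,\ell$.

\medskip\noindent
\textbf{3. The phases.}
For pairs on different radii use \eqref{eq:pair} again, together with
\[
 \Log(-u_j/Z_c)=\log u_j-\log Z_c+\pi\ii\varepsilon_{b_jc},\qquad
 \Log(-u_i/u_j)=\log u_i-\log u_j-\pi\ii\varepsilon_{b_jb_i},
\]
which hold for $c\ne b_j$ and $b_i\ne b_j$. For the factors replaced by
absolute values, the same right-hand sides apply with $\varepsilon_{bb}=0$.
Apart from the sines, the integrand is therefore
\[
 \exp\Bigl(\pi\ii\sum_{j,c}\varepsilon_{b_jc}\,g^\bb_{jc}\Bigr)
 \prod_cZ_c^{-\sum_jg_{jc}}\;\prod_ju_j^\alpha\;\Phi^0\,\omega,
\]
with the loading of \eqref{eq:I}. Here we used
$\sum_cg_{jc}+(\ell-2j+1)\gamma=\alpha$. By \eqref{eq:g},
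$\lambda_{\bl,c}-\sum_jg_{jc}=\ell\beta_c/2$. So the powers of $Z_c$
combine with those in \eqref{eq:BJ} to give the prefactor in \eqref{eq:I}.

\medskip\noindent
\textbf{4. Summation over the orders on the radii.}
Fix $\bb$, let $\bk=\cont\bb$, and put $n_j=\#\{i<j:b_i=b_j\}$. The
$\prod_ak_a!$ orders of the points on the radii correspond bijectively to
the sequences $(N_j)$ with $0\le N_j\le n_j$. The loaded integrand is
symmetric, so each order contributes the same integral $I_\bk$. Finally,
\[
 \sum_{N=0}^{n_j}\sin\pi(g_{jb_j}-2\gamma N)
 =\frac{\sin\pi(n_j+1)\gamma}{\sin\pi\gamma}\,\sin\pi g^\bb_{jb_j},
\]
and the product over $j$ of the fractions on the right is $\prod_a[k_a]!$.
Summing over $\bb$ gives \eqref{eq:radial} with the coefficients
\eqref{eq:C}. Theorem~\ref{thm:main} is proved.\qed

\section{Compatibility with transport, continuation, and power maps}
\label{sec:cor}

Write $G_\zeta(z;h)=\id+\sum_{k\ge1}h^kG_k(z)$ for the series attached to
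the root $\zeta$. We now take $\varpi\in\mc P^\circ$.

\subsection{The connection to all orders}

\begin{cor}[Rational gauge equivalence]\label{cor:gauge}
As formal power series in $h$ whose coefficients are rational and regular
on $\mc U_m$,
\[
 \boxed{\quad
 K_a(z)=G_\zeta(z_1,\ldots,pz_a,\ldots,z_n;h)\;\mc T_a(z^m;h)\;
 G_\zeta(z;h)^{-1},\quad}
\]
where $\mc T_a$ is the KZ transport \eqref{eq:T}.
\end{cor}

\begin{proof}
The set $\mc O_m$ is invariant under $z_a\mapsto\zeta z_a$, and
$(pz_a)^m=e^{-h}z_a^m$. Since the expansion \eqref{eq:main} is locally
uniform, it may be inserted into both sides of the qKZ equation. Apply
\eqref{eq:rational} and cancel the invertible matrix $\widehat B(z^m)$.
\end{proof}

Multiplying $m$ consecutive copies of this identity and reducing modulo
$h^2$ gives back the first-order formula of \cite[Theorem~2.1]{V26}.

\subsection{Inward continuation}

An inward exchange in the sense of \cite[Section~6]{V26} joins two
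neighboring chambers $\mc D_{m,\sigma}$. It carries $z_a$ past $z_b$, where
$a<b$, through the inside of the unit circle. All arguments stay in
$(0,2\pi/m)$, and no other pair of arguments becomes equal.

\begin{cor}[Inward continuation in every degree]\label{cor:inward}
The expansion \eqref{eq:main} is uniform near any path composed of inward
exchanges, their reverses, and paths inside the chambers. Analytic
continuation along such a path takes the limit matrix of the initial
chamber to the limit matrix of the final chamber.
\end{cor}

\begin{proof}
If $a<b$ and $(z_a/z_b)^m$ is positive at a point of the path, then
$|z_a|<|z_b|$ at that point. So the path lies in $\mc O_m$. There the
expansion is locally uniform, and the limit $\widehat B(z^m)$ is
holomorphic and single-valued.
\end{proof}

\subsection{Power maps}

By Theorem~\ref{thm:main}, the limit depends on $m$, $\zeta$, $\kappa$, and
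$z$ only through $m\kappa$ and $z^m$. So the composition identities of
\cite[Section~7]{V26} hold for all degrees and weights. The following
statement extends them beyond the leading term. Let $\widetilde\Psi$ be the
matrix with columns $q^{-e(\bl)}\Psi_\bl$, where
$e(\bl)=\sum_{c<a}l_cl_a$. In degree one, $\widetilde\Psi=\Psi$.

\begin{cor}[The power map to all orders]\label{cor:power}
On $\mc O_m\times\mc P^\circ$,
\[
 \widetilde\Psi(z;p,q,\varkappa)\,
 \widetilde\Psi(z^m;p^{m^2},q^m,\varkappa^m)^{-1}
 \sim e^{(1-m)\ell(\nu+\alpha)h/2}\,G_\zeta(z;h)\,G_1(z^m;mh)^{-1},
\]
where $G_1(\,\cdot\,;\,\cdot\,)$ is the series attached to the root $1$. In
particular, every coefficient of this expansion is a rational function
without poles on $\mc U_m\times\mc P^\circ$.
\end{cor}

\begin{proof}
The second matrix corresponds to the root $1$, the same $\varpi$, and the
small parameter $mh$. The factors $\sN_\bl$ cancel in the quotient. Indicate
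the dependence of $Q$ and $d_\bl$ on $m$ by a superscript. Then
$Q^{(m)}(A)-mQ^{(1)}(A)=(1-m)A/2$, and \eqref{eq:d} gives
\[
 d^{(m)}_\bl-m\,d^{(1)}_\bl
 =\frac{1-m}2\bigl(\ell\nu+\ell\alpha+\gamma\,e(\bl)\bigr).
\]
The powers of $q$ contribute $q^{(m-1)e(\bl)}=e^{(m-1)h\gamma e(\bl)/2}$,
which removes the dependence on $\bl$. The diagonal factor between the two
copies of $\widehat B(z^m)$ is thus a scalar, and these copies cancel.
\end{proof}

\end{document}
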